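\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\def\bR{{\mathbf R}}
\def\bT{{\mathbf T}}
\def\cM{{\mathcal M}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cS{{\mathcal S}}
\def\cA{{\mathcal A}}
\def\cQ{{\mathcal Q}}
\def\eps{\varepsilon}
\def\Var{\operatorname{Var}}
\def\capa{\operatorname{cap}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\CL{C_{\rm LS}}
\def\CP{C_{\rm P}}
\def\SQ{\widetilde\Sigma_Q}

\begin{document}

\title[A criterion for the free LSI on the circle]
{A necessary and sufficient condition for the free logarithmic Sobolev
inequality on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiai, Petz and Ueda proved a free logarithmic Sobolev inequality on $\bT$ for
potentials with $Q''\ge\rho>-1/2$. We determine all $C^1$ potentials for which
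such an inequality holds. It is equivalent to the free Poincar\'e inequality,
and also to an explicit condition involving logarithmic capacity. As a
consequence, the admissible range of $\rho$ is exactly $\rho\ge-1/(2\log2)$.
We find the best constant as a function of $\rho$ up to an absolute factor,
and we lower the constant $1/(1+2\rho)$ throughout the original range.
\end{abstract}

\maketitle

\section*{Introduction}

A logarithmic Sobolev inequality (LSI) bounds a relative entropy by a relative
Fisher information. In classical theory the curvature condition of Bakry and
Emery is sufficient for it, the Poincar\'e inequality is necessary but not
sufficient, and on the line an exact criterion was found by S.~Bobkov and
F.~G\"otze \cite{BG}. In free probability, Ph.~Biane \cite{Bi} extended an
inequality of D.~Voiculescu to a free LSI for uniformly convex potentials on
$\bR$. Its counterpart on the unit circle $\bT$ is due to F.~Hiai, D.~Petz and
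Y.~Ueda \cite[Theorem 3.3]{HPU}. They showed that the relative free entropy
and the relative free Fisher information satisfy
$$
\SQ(\mu)\le\frac1{1+2\rho}F_Q(\mu)\quad\text{for $\mu\in\cM(\bT)$}
$$
whenever $Q$ is $C^1$ and $Q(e^{it})-\frac\rho2t^2$ is convex with
$\rho>-1/2$. The number $1/2$ comes from the Ricci curvature of ${\rm SU}(n)$.

M.~Ledoux and I.~Popescu \cite{LP1,LP2} later treated the free inequalities on
$\bR$ by mass transportation. The work closest to ours is Popescu's study
\cite{Po} of the circle. He recovered the above inequality, with the same range
and the same constant, and observed that this constant is not sharp. He also
introduced the free Poincar\'e inequality on $\bT$, discussed its place in the
usual hierarchy, and proved that the equilibrium measure of a $C^3$ potential
has a positive density when $\rho>-1/(2\log2)$ (\cite[Corollary 2]{Po}).

Our first aim is to remove the convexity hypothesis altogether. Let $H$ be the
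Hilbert transform and put $q:=1-H(Q')$. In \S\S2--3 we prove, for an arbitrary
$C^1$ potential, that {\it the free LSI is equivalent to the free Poincar\'e
inequality}, and that both hold if and only if
$$
q>0\ \text{a.e.}\qquad\text{and}\qquad
\sup_{K}\ \log\frac e{\capa K}\int_K\frac{d\zeta}{q(\zeta)}<\infty .
$$
Here $K$ runs over compact sets and $\capa$ is the logarithmic capacity. The
main point is the passage from the Poincar\'e inequality to the LSI, which has
no classical counterpart. The difficulty is that $F_Q(\mu)$ is an integral with
respect to $\mu$, so it gives no direct control where $\mu$ has gaps. We
overcome this by a one-sided cubic inequality for $H$ and a stopping time
argument. Random matrices are not used.

Our second aim is to settle the range of $\rho$. In \S4 we show that the
convexity of $Q(e^{it})-\frac\rho2t^2$ implies a free LSI precisely when
$\rho\ge-1/(2\log2)=-0.721\ldots$. If $m:=1+2\rho\log2>0$, then the best
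constant valid for all such $Q$ lies between two absolute multiples of
$$
\frac1{\sqrt m}\log\frac em .
$$
We do not determine its exact value, but we give an explicit upper bound which
is smaller than $1/(1+2\rho)$ for every $\rho\in(-1/2,0]$.

Definitions and preparatory facts are in \S1. The last section contains
examples, together with the optimal range of $\rho$ in the free transportation
cost inequality (TCI) of \cite[Theorem 5.1]{HPU}.

\section{Preliminaries}

\subsection{Notations}
We write $\cM(K)$ for the Borel probability measures on $K$. An integral with
no measure indicated is taken with respect to $d\zeta=d\theta/2\pi$,
$\zeta=e^{i\theta}$, and $|E|$ is the corresponding measure of $E\subset\bT$.
A prime means $d/d\theta$. The relation $X\lesssim Y$ means $X\le CY$ with an
absolute constant $C$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.

For $|z|<1$ let $P_z(\zeta):=(1-|z|^2)/|\zeta-z|^2$. The harmonic extension
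$\int fP_z$ of $f$ is denoted by $f(z)$. The Hilbert transform is given by
$\widehat{Hf}(n)=-i\,{\rm sgn}(n)\hat f(n)$, and $M$ is the Hardy--Littlewood
maximal operator over arcs. Both are of weak type $(1,1)$ and are bounded on
$L^r$ for $1<r<\infty$. The mean of $f$ over an arc $I$ is $f_I$, and for
$f\ge0$ we put
$$
\underline f_I:=\bigl((f^{-1/4})_I\bigr)^{-4}\ \le\ f_I\ \le\
\overline f_I:=\bigl((f^2)_I\bigr)^{1/2}.
$$
The arc concentric with $I$ of measure $\min\{3|I|,1\}$ is denoted by $I^*$.
The dyadic arcs are $\bT$ and the arcs obtained from it by repeated bisection.

For real functions (or measures) set
$$
\cE(f):=\sum_{n\ge1}\frac{|\hat f(n)|^2}n,\qquad
\cD(f):=\sum_{n\ge1}n|\hat f(n)|^2,\qquad
\|f\|_*^2:=\hat f(0)^2+4\cD(f).
$$
We will use Douglas' formula
\begin{equation}\label{douglas}
\cD(f)=\frac12\iint\frac{|f(\zeta)-f(\eta)|^2}{|\zeta-\eta|^2}\,d\zeta\,d\eta .
\end{equation}

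\subsection{Relative free entropy and relative free Fisher information}
Unless otherwise stated, $Q$ is a real $C^1$ function on $\bT$. The free
entropy of $\mu\in\cM(\bT)$ is
$\Sigma(\mu):=\iint\log|\zeta-\eta|\,d\mu\,d\mu=-\cE(\mu)$ (see
\cite[Lemma 1]{Po} for the last equality). The weakly lower semicontinuous
functional $-\Sigma(\mu)+\int Q\,d\mu$ has a unique minimizer $\mu_Q$, the
{\it equilibrium measure} (\cite[I.1.3]{ST}). The {\it relative free entropy}
$\SQ(\mu)$ is this functional minus its minimum. If $\mu$ has a density
$p\in L^3$, its {\it relative free Fisher information} is
$$
F_Q(\mu):=\int(Hp-Q')^2\,d\mu-\Bigl(\int Q'\,d\mu\Bigr)^2=\Var_\mu(Hp-Q'),
$$
where we used $\int pHp=0$. Otherwise $F_Q(\mu):=+\infty$. Let $\CL(Q)$ be the
least constant $C$ in the {\it free LSI}
$$
\SQ(\mu)\le C\,F_Q(\mu)\quad\text{for $\mu\in\cM(\bT)$},
$$
with $\CL(Q):=\infty$ if there is none.

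Throughout the paper we put
$$
q:=1-H(Q').
$$
Then $q\in L^r$ for all $r<\infty$, $\int q=1$, $Hq=Q'$, and
$\hat q(n)=-|n|\hat Q(n)$ for $n\ne0$. If $q\ge0$, completing the square in the
Fourier coefficients gives
\begin{equation}\label{square}
d\mu_Q=q\,d\zeta,\qquad\SQ(\mu)=\cE(\mu-\mu_Q).
\end{equation}

\subsection{Equilibrium measures}
We record the familiar Schwinger--Dyson equation in a form that requires only
$Q\in C^1$.

\begin{lemma}\label{L-eq}
The measure $\mu_Q$ has a density $p_Q\in L^3$, and $Hp_Q=Q'$ holds
$\mu_Q$-a.e. In particular, if $p_Q>0$ a.e., then $p_Q=q$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_Q$. Push $\mu$ forward by $\theta\mapsto\theta+t\xi(\theta)$,
with $\xi$ smooth and periodic, and differentiate the minimized functional at
$t=0$. This gives
$$
\int\xi Q'\,d\mu=\frac12\iint(\xi(\theta)-\xi(\tau))
\cot\frac{\theta-\tau}2\,d\mu(\theta)\,d\mu(\tau).
$$
By linearity we may take $\xi=e^{-in\theta}$. Hence the measure $Q'\mu$ has
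total mass zero, and for $n\ge1$ its $n$th Fourier coefficient is
$-i\bigl(\hat\mu(n)+\sum_{j=1}^{n-1}\hat\mu(j)\hat\mu(n-j)\bigr)$.
With $G(z):=1+2\sum_{n\ge1}\hat\mu(n)z^n$, this says that the Poisson integral
of $Q'\mu$ is $\frac12\Im G^2=\Re G\,\Im G$. As $\Re G$ is the Poisson integral
of $\mu$, we get $|\Im G|\le\|Q'\|_\infty$. By M.~Riesz' theorem $G$ is in the
Hardy space $H^3$. So $\mu$ has a density $p_Q\in L^3$, and $p_QHp_Q=p_QQ'$.
\end{proof}

\subsection{Free Poincar\'e inequality and logarithmic capacity}
Let $\CP(Q)\le\infty$ be the least constant $C$ in Popescu's {\it free
Poincar\'e inequality}
$$
\cD(\phi)\le C\Var_{\mu_Q}(\phi')\quad\text{for real $\phi\in C^1(\bT)$}.
$$
The logarithmic capacity of a compact set $K\subset\bT$ is defined by
$\log\capa K:=\sup_{\nu\in\cM(K)}\Sigma(\nu)$, so that
$\capa K\le\min\{1,{\rm diam}\,K\}$. The norm of $\nu\in\cM(K)$ dual to
$\|\cdot\|_*$ is $(1-\Sigma(\nu))^{1/2}$. The minimax theorem therefore gives
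the classical formula
\begin{equation}\label{cap}
\inf\{\|U\|_*^2:U\text{ Lipschitz},\ U\ge1\text{ on }K\}
=\Bigl(\log\frac e{\capa K}\Bigr)^{-1}.
\end{equation}
If $q>0$ a.e., define
$$
A(Q):=\sup\Bigl\{\log\frac e{\capa K}\int_K\frac1q\ :\
K\text{ compact},\ |K|>0\Bigr\}.
$$
Otherwise put $A(Q):=\infty$. The next lemma combines duality with Maz'ya's
truncation method \cite{Ma}.

\begin{lemma}\label{L-P}
One has $\frac13A(Q)\le\CP(Q)\le24A(Q)$. If $q>0$ a.e., then $\CP(Q)$ is the
least constant $C$ such that
\begin{equation}\label{dual}
\int\frac{U^2}q\le4C\,\cD(U)\quad\text{for real $U\in L^2$ with $\int U=0$},
\end{equation}
and moreover
\begin{equation}\label{dual2}
\int\frac1q\le2\CP(Q),\qquad
\int\frac{U^2}q\le3\CP(Q)\|U\|_*^2\quad\text{for real $U\in L^2$}.
\end{equation}
\end{lemma}

\begin{proof}
Writing $f=\phi'-c$ with $c\in\bR$, we see that the Poincar\'e inequality means
\begin{equation}\label{primal}
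\cE(f)\le C\int f^2p_Q
\end{equation}
for all continuous $f$. By Fej\'er approximation one may equally well take all
trigonometric polynomials, or all bounded $f$. If \eqref{primal} holds, then
the choice $f=\chi_{\{p_Q=0\}}$ shows that $p_Q>0$ a.e., so $q=p_Q>0$ a.e. We
may thus assume $q>0$ a.e., and then $p_Q=q$ by \eqref{square}.

For $\int U=0$ one has $(\int fU)^2\le4\cE(f)\cD(U)$. Taking $f=U/q$ on
$\{|U/q|\le j\}$ and $f=0$ elsewhere, and letting $j\to\infty$, we see that
\eqref{primal} implies \eqref{dual}. Conversely, for a trigonometric polynomial
$f$, define $U$ by $\hat U(0)=0$ and $\hat U(n)=\hat f(n)/|n|$. Then
$\cD(U)=\cE(f)$ and $4\cE(f)^2=(\int fU)^2\le\int f^2q\int U^2/q$. So
\eqref{dual}, even for Lipschitz $U$ only, implies \eqref{primal}.

Adding \eqref{dual} for $\cos\theta$ and $\sin\theta$ gives the first
inequality in \eqref{dual2}. The second follows by splitting off the mean of
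$U$. Together with \eqref{cap} it yields $A(Q)\le3\CP(Q)$.

Finally let $U$ be Lipschitz with mean zero, and put
$U_j:=\min\{(|U|-2^j)_+,2^j\}$ for $j\in{\mathbf Z}$. Each $U_j$ is a
nonnegative increasing function of $|U|$, and $\sum_jU_j=|U|$. Hence
\eqref{douglas} gives $\sum_j\|U_j\|_*^2\le(\int|U|)^2+4\cD(U)\le6\cD(U)$.
Since $U_j=2^j$ on $K_j:=\{|U|\ge2^{j+1}\}$, formula \eqref{cap} shows that
$$
\int\frac{U^2}q\le\sum_j4^{j+2}\int_{K_j}\frac1q
\le16A(Q)\sum_j\|U_j\|_*^2\le96A(Q)\cD(U).
$$
Thus $\CP(Q)\le24A(Q)$.
\end{proof}

\section{From free LSI to free Poincar\'e inequality}

This is the expected direction; compare \cite{LP2} and \cite[\S9]{Po}. We need
it with no prior information on the support or the smoothness of $\mu_Q$, so we
give a proof. It adapts Herbst's argument, a free version of which appears in
Ledoux \cite{Le}.

\begin{prop}\label{P-nec}
For every real $C^1$ function $Q$ one has $\CP(Q)\le\CL(Q)$.
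\end{prop}

\begin{proof}
Assume $C:=\CL(Q)<\infty$, and let $\phi\in C^1$ with $\int\phi\,d\mu_Q=0$. Put
$\mu_t:=\mu_{Q+t\phi}$ and
$$
\Lambda(t):=\min_\mu\Bigl\{\SQ(\mu)+t\int\phi\,d\mu\Bigr\}
=\SQ(\mu_t)+t\int\phi\,d\mu_t .
$$
Lemma \ref{L-eq} gives $F_Q(\mu_t)=t^2\Var_{\mu_t}(\phi')$. Hence
$\SQ(\mu_t)=O(t^2)$, so $\mu_t\to\mu_Q$ weakly and $\Lambda(t)/t\to0$ as
$t\searrow0$. The function $\Lambda$ is concave and Lipschitz, with
$\Lambda'(t)=\int\phi\,d\mu_t$ wherever it is differentiable. Therefore
$$
\Bigl(\frac{\Lambda(t)}t\Bigr)'=-\frac{\SQ(\mu_t)}{t^2}
\ge-C\Var_{\mu_t}(\phi')\quad\text{for a.e.\ $t>0$},
$$
and $\liminf_{t\searrow0}\Lambda(t)/t^2\ge-C\Var_{\mu_Q}(\phi')$.

Let $u=hp_Q$ with $h$ bounded and $\int u=0$. For small $|t|$, the value of
$\SQ$ at $(p_Q-tu)\,d\zeta$ is a nonnegative quadratic polynomial in $t$
vanishing at $0$, so it equals $t^2\cE(u)$. Thus
$\Lambda(t)\le t^2(\cE(u)-\int\phi u)$, and
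\begin{equation}\label{lin}
\int\phi u-\cE(u)\le C\Var_{\mu_Q}(\phi').
\end{equation}
By density, \eqref{lin} holds for all $u\in L^2$ of mean zero vanishing outside
$S:=\{p_Q>0\}$. By mollification it holds for all Lipschitz $\phi$.

Suppose $|S|<1$, and choose $\phi$ with $\phi'=\chi_S-|S|$. The right side of
\eqref{lin} is zero, so scaling $u$ gives $\int\phi u=0$ for all the above $u$.
Then $\phi$ is a.e.\ constant on $S$, whence $\phi'=0$ a.e.\ on $S$, a
contradiction. So $|S|=1$, and the supremum over $u$ of the left side of
\eqref{lin} is $\cD(\phi)$.
\end{proof}

\section{Free LSI for $C^1$ potentials on $\bT$}

We prepare three lemmas for the converse. The first is a one-sided form of the
identity $\int u^3=3\int u(Hu)^2$ for $u$ of mean zero. It is proved by the
method of subharmonic functions known from Pichorides \cite{Pi}.

\begin{lemma}\label{L-cubic}
Let $u\in L^3$ be real with $\int u=0$. For $c\in\bR$ and $t\ge0$ one has
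$$
\int(u+t)_+^3-t^3\le3\int(u+t)_+(Hu-c)^2 .
$$
\end{lemma}

\begin{proof}
The continuous function $\Psi(x+iy):=3x_+y^2-x_+^3$ has distributional
Laplacian $3y^2\delta_0(x)\ge0$, so it is subharmonic. If $u$ is a
trigonometric polynomial, then $\Phi:=u+t+i(Hu-c)$ is an analytic polynomial,
and $\int\Psi\circ\Phi\ge\Psi(t-ic)\ge-t^3$. The general case follows by
approximation in $L^3$.
\end{proof}

The second lemma says that a positive function cannot often concentrate where
its Hilbert transform is nearly constant.

\begin{lemma}\label{L-local}
There are absolute constants $C_0,C_1\ge1$ with the following property. Let
$0\le s\in L^2$, let $v=Hs+c$ with $c\in\bR$, and let $\lambda>0$,
$0<\delta<1$. Suppose that a dyadic arc $J$ satisfies
$$
s_{J^*}\le\lambda,\qquad|\{|v|>\delta\lambda\}\cap J^*|\le\delta|J^*| .
$$
Then the union of the dyadic arcs $I\subset J$ with $s_{I^*}>C_0\lambda$ has
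measure at most $C_1\delta|J|$.
\end{lemma}

\begin{proof}
We may assume that $\lambda=1$ and, enlarging $C_1$, that $\delta$ is below a
small absolute constant. The function $G:=s+iv\in H^2$ has nonnegative real
part. So $\log(1+G)=:\ell+i\beta$ belongs to $H^2$, with $\ell\ge0$ and
$|\beta|\le\min\{|v|,\pi/2\}$. Write
$$
\ell=\ell_1+\ell_2,\qquad\ell_1:=-H(\beta\chi_{J^*}),\qquad
\ell_2:=\int\ell-H(\beta\chi_{\bT\setminus J^*}).
$$
By hypothesis $\|\ell_1\|_2^2\le\int_{J^*}\beta^2\lesssim\delta|J|$.

On the box $\{r\zeta:\zeta\in J,\ 1-|J|\le r\le1\}$, the gradient of the
harmonic extension of $\ell_2$ is at most a constant times
$\int_{\bT\setminus J^*}|\eta-z|^{-2}d\eta\lesssim1/|J|$. So the oscillation of
$\ell_2$ on this box is $\lesssim1$. The parts of $J$ where $s>12$, $|v|>1$ and
$|\ell_1|>1$ have measures at most $|J|/4$, $3\delta|J|$ and $O(\delta|J|)$,
respectively. On the rest of $J$, which has positive measure,
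$|\ell_2|\le1+\log14$. It follows that $|\ell_2|\lesssim1$ on the whole box.

For a dyadic arc $I\subset J$ with midpoint $\zeta_I$, put
$z:=(1-|I|)\zeta_I$. Then $P_z\gtrsim1/|I|$ on $I^*$, and
$|\ell_1(z)|\le C\inf_IM\ell_1$ with an absolute $C$. Hence
$$
s_{I^*}\lesssim s(z)\le|1+G(z)|=e^{\ell_1(z)+\ell_2(z)}
\lesssim\exp\bigl(C\inf_IM\ell_1\bigr).
$$
For a suitable absolute $C_0$, the inequality $s_{I^*}>C_0$ therefore forces
$I\subset\{M\ell_1>1\}$. This set has measure
$\lesssim\|\ell_1\|_2^2\lesssim\delta|J|$.
\end{proof}

The third lemma is a variant of an observation of Kinnunen \cite{Ki}.

\begin{lemma}\label{L-max}
If $U\in L^2$ is real with $\int U=0$, then $V:=(M|U|^{3/2})^{2/3}$ satisfies
$\|V\|_*^2\lesssim\cD(U)$.
\end{lemma}

\begin{proof}
The map $U\mapsto V$ is sublinear, commutes with rotations and is bounded on
$L^2$. Hence $\|V(\eta\,\cdot)-V\|_2\lesssim\|U(\eta\,\cdot)-U\|_2$ for
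$\eta\in\bT$, and \eqref{douglas} gives $\cD(V)\lesssim\cD(U)$. Also
$(\int V)^2\lesssim\|U\|_2^2\le2\cD(U)$.
\end{proof}

We can now state the main result. When $q>0$ a.e., put
$$
R(Q):=\sup_{I\text{ arc}}\ \frac{|I|}{\underline q_I}
\log\frac{e\,\overline q_I}{\underline q_I}.
$$

\begin{thm}\label{T-main}
Let $Q$ be a real $C^1$ function on $\bT$, and let $q=1-H(Q')$. The following
are equivalent:
\begin{itemize}
\item[(i)] the free LSI holds with some finite constant;
\item[(ii)] the free Poincar\'e inequality holds with some finite constant;
\item[(iii)] $q>0$ a.e., and there is $C<\infty$ such that
$\int_K1/q\le C/\log(e/\capa K)$ for all compact $K\subset\bT$.
\end{itemize}
In this case $\CP(Q)\asymp A(Q)$ and
\begin{equation}\label{main}
\CP(Q)\le\CL(Q)\lesssim\CP(Q)+R(Q)
\lesssim\CP(Q)\log\bigl(e+\CP(Q)\|q\|_2\bigr).
\end{equation}
\end{thm}

Condition (iii) allows $q$ to have zeros and to be unbounded. The logarithm in
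\eqref{main} cannot be omitted; see \S5.2.

\begin{proof}[Proof of Theorem \ref{T-main}]
In view of Lemma \ref{L-P} and Proposition \ref{P-nec}, it remains to prove the
last two inequalities of \eqref{main} when $\CP:=\CP(Q)<\infty$. Then $q>0$
a.e. Jensen's inequality and \eqref{dual2} give
\begin{equation}\label{jensen}
\frac{|I|}{\underline q_I}\le\int_I\frac1q\le2\CP ,
\end{equation}
so $\overline q_I/\underline q_I\le2\CP\|q\|_2|I|^{-3/2}$. Since
$\capa I\le\min\{1,2\pi|I|\}$, we also have
$\log(1/|I|)\int_I1/q\le2A(Q)\le6\CP$. This proves the last inequality of
\eqref{main}.

Now let $d\mu=p\,d\zeta$ with $p\in L^3$, and put
$$
u:=p-q,\qquad c:=\int Hu\,d\mu,\qquad w:=Hu-c .
$$
Then $F:=F_Q(\mu)=\int pw^2$ and $E:=\SQ(\mu)=\cE(u)<\infty$. We have to show
that $E\lesssim(\CP+R(Q))F$.

\medskip\noindent{\it Step 1: the positive part of $u$.}
Since $u_+\le p$, Lemma \ref{L-cubic} with $t=0$ gives $\int u_+^3\le3F$. If
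$F=0$, then $u=0$, so we assume $\kappa:=F^{1/3}>0$. Define
$$
s:=u_-+\kappa,\qquad v:=Hs+c=Hu_+-w,\qquad g:=|Hu_+|+(pw^2)^{1/3}.
$$
Using $\int u_-=\int u_+$, we have
\begin{equation}\label{basic}
\kappa\le s\le q+\kappa,\qquad p\ge q-s,\qquad s_\bT\lesssim\kappa,\qquad
\|u_+\|_3+\|g\|_3\lesssim\kappa ,
\end{equation}
as well as
\begin{equation}\label{vg}
|v|\le g+(g^3/p)^{1/2}\quad\text{where $p>0$}.
\end{equation}

\medskip\noindent{\it Step 2: stopping arcs.}
Fix an absolute $\eps>0$ so small that $\delta:=5\eps^{1/8}$ satisfies
$(2C_0)^3C_1\delta\le1/2$. Let $\cS$ be the family of maximal dyadic arcs $I$
with
\begin{equation}\label{stop}
s_{I^*}>\eps\,\underline q_{I^*}.
\end{equation}
Let $\cA\supset\cS$ consist of the dyadic arcs not strictly contained in a
member of $\cS$, and put
$$
N(\zeta):=\sup\{s_{I^*}:\zeta\in I\in\cA\}.
$$
Note that $N\le Ms\in L^3$. We claim that
\begin{equation}\label{N}
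\sum_{I\in\cS}|I|\,s_{I^*}^3\le\int N^3\lesssim F .
\end{equation}
The first inequality is clear. For the second, observe that for any arc $I$,
\begin{equation}\label{plarge}
\lambda\le s_I\le\min\{2\lambda,\eps\underline q_I\}
\quad\Longrightarrow\quad|\{p<\lambda\}\cap I|\le4\eps^{1/8}|I| .
\end{equation}
Indeed, by Chebyshev's inequality the parts of $I$ where
$s>\eps^{-1/2}\lambda$ and where $q<2\eps^{-1/2}\lambda$ have measures at most
$2\eps^{1/2}|I|$ and $(2\eps^{1/2})^{1/4}|I|$. Elsewhere on $I$ we have
$p\ge q-s\ge\lambda$.

Let $\lambda\ge s_\bT$. The set $\{N>\lambda\}$ is the disjoint union of the
maximal arcs $J\in\cA$ with $s_{J^*}>\lambda$. Comparing such a $J$ with its
dyadic parent, we get $s_{J^*}\le2\lambda$. Suppose that $J$ contains a point
where $N>2C_0\lambda$ and $Mg\le\eps\lambda$. Every such point lies in an arc
$I\in\cA$ with $I\subsetneq J$ and $s_{I^*}>2C_0\lambda$. In particular $J$ is
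not contained in a member of $\cS$, so \eqref{plarge} applies to $J^*$.
Moreover $g_{J^*}\le\eps\lambda$, so
$|\{g>\eps^{1/2}\lambda\}\cap J^*|\le\eps^{1/2}|J^*|$. By \eqref{vg}, we have
$|v|\le2\eps^{1/2}\lambda$ on $J^*$ outside a set of measure $\delta|J^*|$.
Thus Lemma \ref{L-local} applies to $J$ with $2\lambda$ in place of $\lambda$.
Summing over $J$, we obtain the good-$\lambda$ inequality
$$
|\{N>2C_0\lambda\}|\le C_1\delta\,|\{N>\lambda\}|+|\{Mg>\eps\lambda\}|
\quad\text{for $\lambda\ge s_\bT$}.
$$
Integration against $3\lambda^2d\lambda$ gives
$$
(2C_0)^{-3}\|N\|_3^3\le s_\bT^3+C_1\delta\|N\|_3^3+\eps^{-3}\|Mg\|_3^3 .
$$
Now \eqref{N} follows from the choice of $\delta$ and \eqref{basic}.

We also note that
\begin{equation}\label{c}
|c|\lesssim\kappa\quad\text{if $\bT\notin\cS$}.
\end{equation}
Indeed, in this case \eqref{plarge} with $I=\bT$ and $\lambda=s_\bT$ shows that
$p\ge\kappa$ on a set of measure at least $1/2$. By \eqref{basic} and the weak
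type $(1,1)$ of $H$, we have $g+|Hs|\lesssim\kappa$ outside a set of measure
$1/4$. Evaluate $c=v-Hs$ at a point with both properties and use \eqref{vg}.

\medskip\noindent{\it Step 3: a Calder\'on--Zygmund decomposition.}
Put $\Omega:=\bigcup_{I\in\cS}I$, $\Omega^*:=\bigcup_{I\in\cS}I^*$ and
$$
b_I:=(s-s_I)\chi_I,\qquad b:=\sum_{I\in\cS}b_I .
$$
By Lebesgue's differentiation theorem, a.e.\ outside $\Omega$ we have $s\le N$
and $s\le\eps q$, hence also $p\ge q/2$. On $I\in\cS$ we have $s-b=s_I\le3N$.
Since $u+b=u_++\kappa-(s-b)$, it follows from \eqref{N} that
\begin{equation}\label{good}
\|u+b\|_3\lesssim\kappa .
\end{equation}

Let $U$ be the primitive of $u$ with mean zero. Then $\cD(U)=E$ and
$\int Uw=2E$. With $w^\circ:=w+Hb=H(u+b)-c$, this reads
\begin{equation}\label{four}
2E=\int_{\bT\setminus\Omega^*}Uw+\int_{\Omega^*}Uw^\circ
+\int_{\bT\setminus\Omega^*}U\,Hb+\int b\,HU=:X_1+X_2+X_3+X_4 .
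\end{equation}

\medskip\noindent{\it Step 4: the first three terms.}
As $q\le2p$ outside $\Omega^*$, \eqref{dual} gives
$$
|X_1|\le\Bigl(\int U^2/q\Bigr)^{1/2}(2F)^{1/2}\lesssim(\CP EF)^{1/2}.
$$

Let $V$ be as in Lemma \ref{L-max}, and put $\alpha_I:=\inf_{I^*}V$ and
$Y:=\sum_{I\in\cS}|I|\alpha_I^{3/2}$. For $I\in\cS$, \eqref{stop} implies
$$
\frac{\eps\alpha_I^2}{s_{I^*}}\le\frac{\alpha_I^2}{\underline q_{I^*}}
\le\Bigl(\bigl((V^2/q)^{1/4}\bigr)_{I^*}\Bigr)^4
\le\inf_I\Bigl(M\bigl((V^2/q)^{1/4}\bigr)\Bigr)^4 .
$$
The arcs in $\cS$ are disjoint and $M$ is bounded on $L^4$. So \eqref{dual2}
and Lemma \ref{L-max} give
$\sum_{I\in\cS}|I|\alpha_I^2/s_{I^*}\lesssim\int V^2/q\lesssim\CP E$. By
H\"older's inequality and \eqref{N},
$$
Y\le\Bigl(\sum_{I\in\cS}|I|s_{I^*}^3\Bigr)^{1/4}
\Bigl(\sum_{I\in\cS}\frac{|I|\alpha_I^2}{s_{I^*}}\Bigr)^{3/4}
\lesssim F^{1/4}(\CP E)^{3/4},
$$
that is,
\begin{equation}\label{Y}
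\kappa Y^{2/3}\lesssim(\CP EF)^{1/2}.
\end{equation}

By the definition of $V$ we have $\int_{\Omega^*}|U|^{3/2}\le3Y$. If
$\bT\notin\cS$, then $\|w^\circ\|_3\lesssim\kappa$ by \eqref{c} and
\eqref{good}. If $\bT\in\cS$, then $\Omega^*=\bT$ and the constant $c$ does not
contribute to $X_2$. In both cases $|X_2|\lesssim\kappa Y^{2/3}$.

Since $b_I$ is supported in $I$ and has mean zero, for $\zeta\notin I^*$ one
has $|Hb_I(\zeta)|\lesssim|I|^2s_{I^*}|\zeta-\zeta_I|^{-2}$, where $\zeta_I$ is
the midpoint of $I$. The mean of $|U|$ over any arc containing $I^*$ is at most
$\alpha_I$. Splitting $\bT\setminus I^*$ by the successive doubles of $I^*$, we
get $\int_{\bT\setminus I^*}|U\,Hb_I|\lesssim|I|s_{I^*}\alpha_I$. Therefore
$$
|X_3|\lesssim\sum_{I\in\cS}|I|s_{I^*}\alpha_I
\le\Bigl(\sum_{I\in\cS}|I|s_{I^*}^3\Bigr)^{1/3}Y^{2/3}\lesssim\kappa Y^{2/3}.
$$
By \eqref{Y}, $|X_1|+|X_2|+|X_3|\lesssim(\CP EF)^{1/2}$.

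\medskip\noindent{\it Step 5: the last term.}
Put $f:=HU$, so that $\cD(f)=E$, and let $J_\pm$ be the halves of a dyadic arc
$J$. Expansion in the Haar basis gives
$$
X_4=\sum_{I\in\cS}\ \sum_{J\subset I\text{ dyadic}}
\frac{|J|}4(s_{J_+}-s_{J_-})(f_{J_+}-f_{J_-}).
$$
The rectangles $J_+\times J_-$ are pairwise disjoint, so \eqref{douglas} yields
$$
\sum_J(f_{J_+}-f_{J_-})^2\lesssim\sum_J\iint_{J_+\times J_-}
\frac{|f(\zeta)-f(\eta)|^2}{|\zeta-\eta|^2}\,d\zeta\,d\eta\le2E .
$$
Hence $X_4^2\lesssim E\sum_{I\in\cS}\sum_{J\subset I}(\int_Js)^2$.

Fix $I\in\cS$. The sum of $(\int_Js)^2$ over the $J\subset I$ with
$|J|=2^{-n}|I|$ is at most $|I|^2s_I^2$. By the Cauchy--Schwarz inequality it
is also at most $2^{-n}|I|^2\overline s_I^{\,2}$. We have $s_I\le3s_{I^*}$, and
$\overline s_I\le s_{I^*}+\sqrt3\,\overline q_{I^*}$ by \eqref{basic}. Summing
over $n$ and then using \eqref{stop} twice, we obtain
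$$
\sum_{J\subset I}\Bigl(\int_Js\Bigr)^2
\lesssim|I|^2s_{I^*}^2\log\Bigl(e+\frac{\overline q_{I^*}}{s_{I^*}}\Bigr)
\lesssim|I|s_{I^*}^3\,\frac{|I^*|}{\underline q_{I^*}}
\log\frac{e\,\overline q_{I^*}}{\underline q_{I^*}}
\le R(Q)\,|I|s_{I^*}^3 .
$$
By \eqref{N}, $|X_4|\lesssim(R(Q)EF)^{1/2}$. Inserting the four estimates into
\eqref{four} gives $E\lesssim(\CP+R(Q))F$.
\end{proof}

\section{Free LSI for semiconvex potentials on $\bT$}

Let $\cQ_\rho$ be the class of real $C^1$ functions $Q$ such that
$Q(e^{it})-\frac\rho2t^2$ is convex on $\bR$. By periodicity it is empty unless
$\rho\le0$. Put
$$
a:=-\rho,\qquad m:=1+2\rho\log2,\qquad\rho_*:=-\frac1{2\log2}.
$$
For $Q\in\cQ_\rho$ we have $Q''=a(\sigma-1)$ in the sense of distributions,
with some $\sigma\in\cM(\bT)$, and every smooth $\sigma$ occurs in this way.
The function
$$
k(e^{i\theta}):=-\log\sin^2\frac\theta2
=2\log2+\sum_{n\ne0}\frac{e^{in\theta}}{|n|}
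$$
satisfies $k(e^{i\theta})\ge\cos^2(\theta/2)$. A comparison of Fourier
coefficients shows that
\begin{equation}\label{mix}
q(\zeta)=m+a\int k(\zeta\bar\eta)\,d\sigma(\eta).
\end{equation}
In particular $q\ge m$, which is the bound of \cite[Corollary 2]{Po}.

\begin{lemma}\label{L-semi}
Let $\rho_*<\rho\le0$ and $Q\in\cQ_\rho$. Then
\begin{itemize}
\item[(i)] $\overline q_I\lesssim\underline q_I$ for every arc $I$;
\item[(ii)] $\displaystyle\CP(Q)\le\frac{1+\log(1+a/m)}{2\sqrt{m(m+a)}}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{mix}, Minkowski's inequality and its reversed form for negative
exponents, it suffices to show $\overline k_I\lesssim\underline k_I$. For
$|I|\ge1/100$ this holds because $k^2$ and $k^{-1/4}$ are integrable. On a
shorter arc, $k$ is comparable to $1$, to $t^2$ with $t=\theta-\pi$, or to
$\log(1/|t|)$ with $t=\theta$ and $|t|\le1/2$. In the last two cases let
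$d:=\sup_I|t|$. The mean of $(d/|t|)^{1/2}$ over $I$ is $\lesssim1$. Hence
$\overline k_I$ and $\underline k_I$ are both comparable to $d^2$ in the second
case, and to $\log(1/d)$ in the third.

(ii) Define $r\in[0,1)$ by $(1-r)/(1+r)=\sqrt{m/(m+a)}$. The bound
$k\ge\cos^2(\theta/2)$ gives
\begin{equation}\label{poisson}
\frac1{m+ak(\zeta\bar\eta)}\le\frac{P_{-r\eta}(\zeta)}{\sqrt{m(m+a)}} .
\end{equation}
Next, for $|z|<1$,
\begin{equation}\label{mobius}
\int(U-U(z))^2P_z\le2\cD(U).
\end{equation}
This is obvious for $z=0$, and follows in general from the M\"obius invariance
of $\cD$. If $\int U=0$ and $|z|=r$, the Cauchy--Schwarz inequality gives
$$
U(z)^2\le4\cD(U)\log\frac1{1-r^2}\le2\cD(U)\log(1+a/m).
$$
Thus $\int U^2P_z\le2\cD(U)(1+\log(1+a/m))$. Apply Jensen's inequality to $1/q$
in \eqref{mix}, and use \eqref{poisson} and \eqref{dual}.
\end{proof}

\begin{thm}\label{T-range}
Let $\rho\le0$ and $m=1+2\rho\log2$.
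\begin{itemize}
\item[(1)] Every $Q\in\cQ_\rho$ satisfies a free LSI if and only if
$\rho\ge\rho_*$.
\item[(2)] If $\rho>\rho_*$, then $\CL(Q)\asymp\CP(Q)$ for $Q\in\cQ_\rho$, and
$$
\sup_{Q\in\cQ_\rho}\CL(Q)\asymp\frac1{\sqrt m}\log\frac em .
$$
In particular, no constant serves for all $Q\in\cQ_{\rho_*}$.
\item[(3)] If $\rho>\rho_*$, then for $Q\in\cQ_\rho$ and $\mu\in\cM(\bT)$,
$$
\SQ(\mu)\le\frac{\max\{18-8\rho,\ 9-32\rho\}}{24\,m^2}\,F_Q(\mu).
$$
For $-1/2<\rho\le0$ this constant is strictly less than $1/(1+2\rho)$.
\end{itemize}
\end{thm}

\begin{proof}
We begin with (2). Lemma \ref{L-semi}\,(i) and \eqref{jensen} give
$R(Q)\lesssim\CP(Q)$, so $\CL(Q)\asymp\CP(Q)$ by Theorem \ref{T-main}. Since
$m+a\asymp1$, the upper bound follows from Lemma \ref{L-semi}\,(ii). For the
lower bound take a smooth $\sigma$ supported in $\{|\theta|\le\sqrt m\}$. Then
$q\lesssim m$ on the arc $\{|\theta-\pi|\le\sqrt m\}$, whose capacity is at most
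$\min\{1,2\sqrt m\}$. Hence $3\CL(Q)\ge A(Q)\gtrsim m^{-1/2}\log(e/m)$.

(1) The case $\rho>\rho_*$ is covered by (2). If $\rho=\rho_*$, then $\sigma$
is not a point mass, because $Q'$ is continuous. So \eqref{mix} gives
$q\ge\frac a2(1-|\hat\sigma(1)|)>0$. Thus \eqref{dual} holds with a finite
constant, and Theorem \ref{T-main} applies. If $\rho<\rho_*$, then $m<0$. For a
smooth $\sigma$ supported close enough to $1$, the function $q$ is negative
near $-1$, and the free LSI fails by Theorem \ref{T-main}.

(3) Let $u,F,E$ be as in the proof of Theorem \ref{T-main}. As
$(u+m)_+\le p$, Lemma \ref{L-cubic} gives $F\ge\int\varphi(u)$, where
$$
\varphi(x):=\tfrac13\bigl((x+m)_+^3-m^3\bigr)-m^2x .
$$
For $x\ge-m$ we have $\varphi(x)=x^2(m+x/3)\ge\frac23mx^2$. For $x<-m$ we have
$\varphi(x)=m^2(|x|-m/3)\ge m^2x^2/(|x|+m/2)$. Since $u\ge-q$ and $q\ge m$, it
follows that
\begin{equation}\label{chi}
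F\ge m^2\int\frac{u^2}{\tilde q},\qquad\tilde q:=q+\frac m2 .
\end{equation}

Define $\phi$ by $\hat\phi(0)=0$ and $\hat\phi(n)=\hat u(n)/|n|$, so that
$\int u\phi=\sum_n|n||\hat\phi(n)|^2=2E$. The mean of $\tilde q$ is
$\frac32-a\log2\le\frac32-\frac23a$, and its $n$th Fourier coefficient has
modulus at most $a/|n|$ for $n\ne0$. Schur's test with the weights
$1/(|j|(|j|+1))$ therefore gives $\int\tilde q\phi^2\le2\gamma E$, where
$$
\gamma:=\sup_{n\ge1}\Bigl(\frac{\frac32-\frac23a}n+aT_n\Bigr),\qquad
T_n:=\sum_{j\ne0,n}\frac{n+1}{|j|(|j|+1)|n-j|}.
$$
Let $h_n:=\sum_{j=1}^n1/j$. By partial fractions, the terms of $T_n$ with
$0<j<n$ add up to $1-\frac1n+\frac2nh_{n-1}$, and those with $j>n$ add up to
$\frac1nh_n-\frac1{n+1}$. The terms with $j<0$ contribute at most
$\frac12+\frac{n+1}{2(n+2)}$. Hence
$$
T_n\le2+\frac{3h_{n-1}-1}n+\frac1{n^2}-\frac1{n+1}-\frac1{2(n+2)} .
$$
This gives $T_1\le4/3$ and $T_2\le3$. It also gives $T_n\le3$ for $n\ge3$,
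because $3h_{n-1}\le n+\frac32$. So
$\gamma\le\max\{\frac32+\frac23a,\ \frac34+\frac83a\}$. By the Cauchy--Schwarz
inequality and \eqref{chi}, $(2E)^2\le2\gamma EF/m^2$, which yields the stated
bound.

Finally, for $a\ge0$ we have
\begin{align*}
24m^2-(18+8a)(1-2a)&\ge6-38.55a+62.1a^2,\\
24m^2-(9+32a)(1-2a)&\ge15-80.6a+110a^2 .
\end{align*}
Both quadratics on the right have negative discriminant, so they are positive.
\end{proof}

For an individual semiconvex potential the criterion becomes very simple.

\begin{prop}\label{P-smooth}
Let $Q\in\cQ_\rho$ for some $\rho\in\bR$; for instance, let $Q$ be $C^2$. Then
$Q$ satisfies a free LSI if and only if $\operatorname{ess\,inf}q>0$.
\end{prop}

\begin{proof}
Sufficiency follows from \eqref{dual} and Theorem \ref{T-main}. For necessity,
suppose that $q>0$ a.e.\ and $\operatorname{ess\,inf}q=0$. The right side of
\eqref{mix} is lower semicontinuous, so it is $\le0$ at some $\zeta_0$. The
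harmonic extension $k(z)=\log(4/|1-z|^2)$ satisfies
$k(r\zeta)\le k(\zeta)+\log(1/r)$. Hence
$$
(1-r^2)\int\frac{q(\zeta)}{|\zeta-r\zeta_0|^2}\,d\zeta
=q(r\zeta_0)\le a\log\frac1r ,
$$
and Fatou's lemma gives $\int q\,|\zeta-\zeta_0|^{-2}\le a/2$. Since
$\int|\zeta-\zeta_0|^{-1}=\infty$, the Cauchy--Schwarz inequality forces
$\int1/q=\infty$. So condition (iii) of Theorem \ref{T-main} fails.
\end{proof}

\section{Concluding remarks}

\subsection{Two examples}
For the Gross--Witten potential $Q(\zeta)=-(2/\lambda)\Re\zeta$ with
$\lambda>0$, one has $q=1+(2/\lambda)\cos\theta$. The free LSI was obtained in
\cite[\S6.2]{HPU} for $\lambda>4$. By Proposition \ref{P-smooth} it holds
exactly when $\lambda>2$.

Next let $q$ be a probability density that is smooth and positive for
$\theta\ne0$ and equals $|\theta|\log^\beta(1/|\theta|)$ near $\theta=0$, where
$\beta>1$. It is H\"older continuous, so $Q':=Hq$ defines a $C^1$ potential. Up
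to constants depending on $q$, the integral $\int_K1/q$ is at most
$\log^{1-\beta}(e/|K|)$, and it is of this order for arcs centered at
$\theta=0$. Testing with normalized Lebesgue measure on $K$ shows that
$\log(e/\capa K)\lesssim\log(e/|K|)$, and for arcs the two sides are
comparable. Thus the free LSI holds if and only if $\beta\ge2$.

\subsection{The logarithm in Theorem \ref{T-main}}
Let $Q$ be the potential with $q=\frac12(1+P_r)$, $0<r<1$. Then $\CP(Q)\le1$ by
\eqref{dual}, $\|q\|_2\asymp(1-r)^{-1/2}$, and
$\cE(q)=\frac14\log\frac1{1-r^2}$. Fix $\mu$ with a smooth density vanishing
near $\zeta=1$. As $r\nearrow1$, $F_Q(\mu)$ stays bounded, while
$\SQ(\mu)\sim\cE(q)$. So $\CL(Q)$ is of order $\log\|q\|_2$, and the upper
bound in \eqref{main} is attained. Although $\CL(Q)$ and $\CP(Q)$ are finite
for the same potentials, the former cannot be bounded in terms of an upper
bound for the latter alone.

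\subsection{Free TCI for measures on $\bT$}
Let $W_2$ be the quadratic Wasserstein distance for the geodesic metric, and
let $W:=W_2/\sqrt2$ as in \cite{HPU}. The estimates of \S4 also give the
optimal range of $\rho$ in \cite[Theorem 5.1]{HPU}. As there, $Q$ need not be
$C^1$. It is Lipschitz, and \eqref{square} and \eqref{mix} remain valid.

\begin{prop}
If $Q(e^{it})-\frac\rho2t^2$ is convex with $\rho>\rho_*$, then
$$
W(\mu,\mu_Q)^2\le\frac4{\sqrt{m(m-\rho)}}\,\SQ(\mu)
\quad\text{for $\mu\in\cM(\bT)$}.
$$
The order $m^{-1/2}$ is optimal. For $\rho=\rho_*$ there is such a $Q$ for
which no finite constant works.
\end{prop}

\begin{proof}
Assume $\SQ(\mu)<\infty$ and let $U$ be a primitive of $\mu-\mu_Q$, so that
$\cD(U)=\SQ(\mu)$. Peyre's inequality \cite[Theorem 1]{Pe} states that
$$
W_2(\mu,\mu_Q)\le2\sup\Bigl\{\int f\,d(\mu-\mu_Q):
\int(f')^2\,d\mu_Q\le1\Bigr\}.
$$
Hence $W^2\le2\int(U-c)^2/q$ for every $c\in\bR$. Take
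$c:=\int U(-r\eta)\,d\sigma(\eta)$ with $r$ as in \eqref{poisson}. The joint
convexity of $x^2/y$, together with \eqref{mix}--\eqref{mobius}, bounds
$\int(U-c)^2/q$ by $2\cD(U)/\sqrt{m(m+a)}$. This proves the inequality.

For optimality let $\rho\ge\rho_*$ and $\sigma=\delta_{-1}$, and let
$0<\ell\le1$ with $\ell^2\ge m$. Then $0<q\lesssim\ell^2$ for
$\ell\le\theta\le2\ell$. Fix a nonzero smooth function $\psi_1$ supported in
$(1,2)$ with integral zero. Put $\psi:=\psi_1(\theta/\ell)$ and
$d\mu_t:=(q+t\psi)\,d\zeta$ for small $t>0$. By \eqref{douglas} applied to a
primitive of $\psi$, we have $\SQ(\mu_t)\lesssim t^2\ell^2$. Taylor's formula
along an optimal coupling gives
$$
t\int\psi^2\le\sqrt2\,\|\psi'\|_{L^2(\mu_Q)}W(\mu_t,\mu_Q)
+\|\psi''\|_\infty W(\mu_t,\mu_Q)^2 .
$$
Here $\int\psi^2\asymp\ell$ and $\|\psi'\|_{L^2(\mu_Q)}^2\lesssim\ell$. Letting
$t\searrow0$, we find that every admissible constant is $\gtrsim1/\ell$. Take
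$\ell=\sqrt m$ if $m>0$, and let $\ell\searrow0$ if $m=0$.
\end{proof}

\end{document}
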